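\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\rL}{\sqrt L}
\newcommand{\supp}{\operatorname{supp}}

\title{Hardy spaces characterize two-sided Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_t=e^{-tL}$ be a positive self-adjoint semigroup with Davies--Gaffney estimates on a doubling space of infinite measure. Dziuba\'nski and Preisner showed that, under two-sided Gaussian bounds, the Hardy space of $L$ is spanned by atoms orthogonal to a single function $\w\simeq1$. We prove the converse: this description of the Hardy space forces both Gaussian bounds. In particular, on a complete non-compact doubling manifold the Hardy space of the Laplacian is the Coifman--Weiss space if and only if the Poincar\'e inequality holds. The proof rests on a necessary and sufficient condition for $H^p_L$, $0<p\le1$, to be spanned by atoms orthogonal to a given family of polyharmonic functions. The same condition yields atomic decompositions for dominated semigroups that obey no Gaussian lower bound, even after the Doob transform.
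\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,d)$ is a metric space and $\mu$ is a Borel measure with $\mu(X)=\infty$. The volumes $V(x,r)=\mu(B(x,r))$ of closed balls are positive, finite, and doubling:
\begin{equation}\label{D}
V(x,sr)\le Cs^qV(x,r),\qquad s\ge1.
\end{equation}
Let $L$ be a non-negative self-adjoint operator on $L^2=L^2(X,\mu)$ and let $T_t=e^{-tL}$. Our only standing assumption on $L$ is the Davies--Gaffney estimate
\begin{equation}\label{DG}
|\langle T_tf,g\rangle|\le C\exp\big(-c\,d(\supp f,\supp g)^2/t\big)\|f\|_2\|g\|_2 .
\end{equation}
It holds, for instance, on every complete Riemannian manifold. It also follows from the first of the two Gaussian bounds
\begin{align}
|T_t(x,y)|&\le C\,V(x,\sqrt t)^{-1}\exp\big(-c\,d(x,y)^2/t\big),\label{UG}\\
T_t(x,y)&\ge c\,V(x,\sqrt t)^{-1}\exp\big(-C\,d(x,y)^2/t\big).\label{LG}
\end{align}
In general we do not assume that a kernel $T_t(x,y)$ exists.

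The space $H^p_L$, $0<p\le1$, is defined by the quasi-norm $\|Sf\|_p$, where
\[
Sf(x)=\Big(\int_0^\infty\frac1{V(x,t)}\int_{B(x,t)}|t^2LT_{t^2}f|^2\,d\mu\,\frac{dt}t\Big)^{1/2},\qquad f\in L^2,
\]
see \cite{HLMMY,DL,JY}. When \eqref{UG} holds we also consider, as in \cite{DP}, the space
\[
H^1(L)=\{f\in L^1:\ \|\MM f\|_1<\infty\},\qquad \MM f=\sup_{t>0}|T_tf|.
\]

Let $\HH$ be a linear space of functions that are square integrable on balls. A \emph{$(p,\HH)$-atom} for a ball $B$ is a function $a$ such that
\[
\supp a\subseteq B,\qquad \|a\|_2\le\mu(B)^{1/2-1/p},\qquad \langle a,v\rangle=0\quad\text{for } v\in\HH .
\]
For $f\in L^2$ let $\|f\|_{p,\HH}\in[0,\infty]$ be the infimum of $(\sum|\la_j|^p)^{1/p}$ over all expansions $f=\sum\la_ja_j$ into such atoms that converge in $L^2$. We say that $\HH$ \emph{describes} $H^p_L$ if
\[
\|Sf\|_p\simeq\|f\|_{p,\HH}\qquad\text{for all } f\in L^2 .
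\]
For $p=1$, expansions converging in $L^1$ define in the same way a Banach space $H^1_{at}(\HH)\subseteq L^1$. If $\HH=\mathbb Ch$, we write $h$ in place of $\HH$. For $\w\simeq1$, bounded atoms generate the same space $H^1_{at}(\w)$ by \cite[Theorem A]{CW}, so this is the atomic space of \cite{DP}. Equalities of spaces always include equivalence of norms.

The main theorem of Dziuba\'nski and Preisner \cite{DP} states that \eqref{UG} and \eqref{LG} imply $H^1(L)=H^1_{at}(\w)$ for some $\w\simeq1$, provided that each function $V(x,\cdot)$ is a bijection of $(0,\infty)$. Our first result shows that the Gaussian bounds are also necessary.

\begin{Thm}\label{main1}
Assume \eqref{D} and \eqref{DG}, and let $T_t$ preserve positivity. The following are equivalent.
\begin{itemize}
\item[(a)] $T_t$ has a kernel satisfying \eqref{UG} and \eqref{LG}.
\item[(b)] Some function $\w$ with $C^{-1}\le\w\le C$ describes $H^1_L$.
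\item[(c)] \eqref{UG} holds, and $H^1(L)=H^1_{at}(\w)$ for some $\w$ with $C^{-1}\le\w\le C$.
\end{itemize}
Every $\w$ as in \textup{(b)} or \textup{(c)} satisfies $T_t\w=\w$ and describes $H^p_L$ for all $p\le1$ close to $1$.
\end{Thm}

Condition (b) involves no kernel estimate, no regularity and no harmonicity of $\w$. Nor is $X$ assumed to be connected or geodesic. The upper bound in (c) cannot be omitted, see Section \ref{ex4}.

Once the weight is allowed to degenerate, the lower bound is no longer needed. The next theorem reduces to the result of \cite{DP} when $T_t=U_t$.

\begin{Thm}\label{main2}
Let $U_t$ be a self-adjoint semigroup satisfying \eqref{UG} and \eqref{LG}, and suppose that $0\le T_t(x,y)\le U_t(x,y)$. Let $h\ge0$ satisfy $T_th=h$ for $t>0$, and let $h\,d\mu$ be a doubling measure, positive and finite on balls. Then $H^1(L)=H^1_{at}(h)$, and $h$ describes $H^p_L$ for all $p\le1$ close to $1$.
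\end{Thm}

Both theorems come from one criterion, in which positivity plays no role. We call a function $v$, square integrable on balls, \emph{polyharmonic of order $m$} if $\langle L^mb,v\rangle=0$ for every $b\in\mathrm{Dom}(L^m)$ with bounded support. We shall use the reverse doubling condition
\begin{equation}\label{RD}
V(x,sr)\ge cs^\kappa V(x,r),\qquad s\ge1,
\end{equation}
where $\kappa>0$. It is automatic in Theorems \ref{main1} and \ref{main2}. Given $p$ and $\HH$, put
\[
\delta(s)=\sup V(x,sr)^{1/p-1/2}\,\|T_{(sr)^2}a\|_2,\qquad s>0,
\]
the supremum being taken over all balls $B(x,r)$ and all $(p,\HH)$-atoms $a$ for $B(x,r)$.

\begin{Thm}\label{main3}
Assume \eqref{D}, \eqref{DG}, \eqref{RD} and $\ker L=\{0\}$. Let $\HH$ be a linear space of polyharmonic functions of order $m$, and let $0<p\le1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\HH$ describes $H^p_L$.
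\item[(ii)] $\|Sa\|_p\le C$ for all $(p,\HH)$-atoms $a$.
\item[(iii)] $\delta(s)\to0$ as $s\to\infty$.
\item[(iv)] $\delta(s)\le Cs^{-\e}$ for some $\e>0$ and all $s\ge1$.
\end{itemize}
The set of $p\in(0,1]$ for which these conditions hold is either empty or an interval $(p_0,1]$.
\end{Thm}

Let us compare these statements with earlier work. Atoms orthogonal to a bounded harmonic function were used for Schr\"odinger operators in \cite{DZ}, which led to \cite{DP}. Preisner, Sikora and Yan \cite{PSY} removed the assumption on $V(x,\cdot)$ and admitted unbounded harmonic functions $h$, assuming two-sided Gaussian bounds for the Doob transform $T_t(x,y)/(h(x)h(y))$. Preisner and Sikora \cite{PS} introduced the $(1,\HH)$-atoms used here, proved the corresponding theorem for one function $h$, and treated a symmetric manifold with two ends. All these results give sufficient conditions. Section \ref{ex2} recovers \cite[Theorem A]{PS} from Theorem \ref{main3}, and Section \ref{ex3} gives a case of Theorem \ref{main2} in which its hypothesis fails.

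For divergence form operators on $\RR^n$ with complex coefficients, $H^1_L$ may differ from the classical space \cite{HMM}. In that setting Auscher and Egert \cite{AE} relate the identification of $H^p_L$ to critical exponents, and exponents below $1$ to kernel bounds. To our knowledge, the implications (b)$\Rightarrow$(a) and (c)$\Rightarrow$(a) of Theorem \ref{main1} are new even for manifolds, and Theorems \ref{main2} and \ref{main3} are new as well. The main point is that an estimate at the single exponent $p=1$ improves itself to a power decay, which is a H\"older estimate in dual form. The later passage to kernel bounds adapts known tools: Campanato estimates as in \cite{Au}, and Sikora's wave equation method \cite{Si,CS}. That heat kernel bounds force a chain condition on the metric was found, for Dirichlet spaces and by a different argument, by Murugan \cite{Mu}.

The letters $c,C$ stand for positive constants whose value may change, and $A\simeq A'$ means $cA'\le A\le CA'$.

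Section \ref{s2} collects consequences of finite propagation speed. Theorem \ref{main3} is proved in Section \ref{s3} and transferred to the maximal function in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{main2} and \ref{main1}, and Section \ref{s7} is devoted to examples.

\section{Finite propagation and polyharmonic functions}\label{s2}

By \cite[Theorem 3.4]{CS} (see also \cite[Section 3]{HLMMY}), \eqref{DG} gives $\sigma>0$ such that
\begin{equation}\label{FP}
\supp\,\cos(s\rL)f\subseteq\{x:\ d(x,\supp f)\le\sigma|s|\}.
\end{equation}
Since $Lb=\lim_{s\to0}2s^{-2}(b-\cos(s\rL)b)$ for $b\in\mathrm{Dom}(L)$, we have $\supp Lb\subseteq\supp b$. Thus a polyharmonic function of order $m$ is also polyharmonic of every higher order. If $P_n$ is the Chebyshev polynomial of degree $n$, then
\begin{equation}\label{Cheb}
\cos(s\rL)=P_n\big(\cos(sn^{-1}\rL)\big).
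\end{equation}
Suppose that $d(E,X\setminus E)>0$. Then multiplication by $\chi_E$ commutes with $\cos(s\rL)$ for small $s$, hence for all $s$ by \eqref{Cheb}. Therefore it commutes with $T_t$ and with $L$.

Given $p$ and $m$, we set $\beta=1/p-1/2$ and fix an integer $M\ge m$ with
\[
2M\ge q\beta+1 .
\]
An \emph{$L$-atom} for $B=B(y,s)$ is a function $L^Mb$, where $b\in\mathrm{Dom}(L^M)$, $\supp b\subseteq B$, and $\|(s^2L)^kb\|_2\le s^{2M}\mu(B)^{-\beta}$ for $0\le k\le M$. The following result is due to \cite{HLMMY} for $p=1$ and to \cite{DL,JY} for $p<1$.

\begin{Thm}\label{known1}
Assume \eqref{D} and \eqref{DG}. Then $\|Sa\|_p\le C$ for all $L$-atoms $a$. If $\ker L=\{0\}$, then every $f\in L^2$ with $Sf\in L^p$ is the sum of an $L^2$-convergent series $\sum\la_ja_j$, where the $a_j$ are $L$-atoms and $\sum|\la_j|^p\le C\|Sf\|_p^p$.
\end{Thm}

The operator $S$ is sublinear and bounded on $L^2$. So for every series converging in $L^2$,
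\begin{equation}\label{sub}
\Big\|S\Big(\sum\la_ja_j\Big)\Big\|_p^p\le\sum|\la_j|^p\|Sa_j\|_p^p .
\end{equation}

Take a real even Schwartz function $\phi_0$ with $\phi_0(0)=1$ whose Fourier transform is supported in $[-1/(M\sigma),1/(M\sigma)]$. Define
\[
\phi=1-(1-\phi_0)^M,\qquad \psi_k(\la)=\la^{-2k}(1-\phi(\la)),\quad 0\le k\le M .
\]
Then $\phi$ is a Schwartz function, $|1-\phi(\la)|\le C\la^{2M}$, and the $\psi_k$ are bounded. By the Paley--Wiener theorem, $\phi$ and each $\psi_k$ are cosine transforms of finite measures on $[-1/\sigma,1/\sigma]$. Hence, by \eqref{FP}, the operators $\phi(t\rL)$ and $\psi_k(t\rL)$ enlarge supports by at most $t$. Moreover $I-\phi(t\rL)=t^{2M}L^M\psi_M(t\rL)$. Consequently
\begin{equation}\label{cancel}
\langle\phi(t\rL)g,v\rangle=\langle g,v\rangle
\end{equation}
whenever $g\in L^2$ has bounded support and $v$ is polyharmonic of order $m$.

\begin{Lem}\label{harm}
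If $T_t$ has a non-negative kernel, $h\ge0$ is bounded on balls, and $T_th=h$ for $t>0$, then $h$ is polyharmonic of order $1$.
\end{Lem}

\begin{proof}
For $g\in L^2$ with bounded support, symmetry of the kernel gives $\int hT_sg\,d\mu=\int hg\,d\mu$, and likewise for $|g|$. Let $b\in\mathrm{Dom}(L)$ have bounded support. Integrating $b-T_1b=\int_0^1T_sLb\,ds$ against $h$ and using Fubini's theorem, we get $0=\int hLb\,d\mu$.
\end{proof}

\begin{Lem}\label{rd}
Suppose that $\ker L=\{0\}$ and that some polyharmonic function $v$ does not vanish a.e.\ on any ball. Then \eqref{RD} holds.
\end{Lem}

\begin{proof}
Assume that $B(x,3r)$ equals $E=B(x,2r)$. Then $d(E,X\setminus E)\ge r$, so $\chi_E$ commutes with $L$. For all $b\in\mathrm{Dom}(L^m)$ we get $\langle L^mb,\chi_Ev\rangle=\langle L^m(\chi_Eb),v\rangle=0$. Thus $0\ne\chi_Ev\in\ker L^m=\ker L$, a contradiction.

Hence there is $y$ with $2r<d(x,y)\le3r$. The ball $B(y,r)$ lies in $B(x,4r)\setminus B(x,r)$, and $V(y,r)\ge cV(x,r)$. So $V(x,4r)\ge(1+c)V(x,r)$, and \eqref{RD} follows by iteration.
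\end{proof}

\section{Decay of atoms. Proof of Theorem \ref{main3}}\label{s3}

In this section we work under the assumptions of Theorem \ref{main3}, and ``atom'' means $(p,\HH)$-atom. Clearly
\begin{equation}\label{triv}
\delta(s)\le C\max(1,s)^{q\beta}.
\end{equation}
Every Schwartz function $F$ satisfies $|F(\la)|\le C_F\sum_{k\ge0}2^{-k(q\beta+2)}\exp(-4^{-k}\la^2)$. By the spectral theorem and \eqref{D}, each atom $a$ for $B(x,r)$ therefore satisfies
\begin{equation}\label{transfer}
V(x,t)^\beta\|F(t\rL)a\|_2\le C_F\sum_{k\ge0}4^{-k}\delta(2^{-k}t/r).
\end{equation}
We add one more condition to the list.
\begin{itemize}
\item[(v)] There is $K\ge1$ such that for each atom $a$ for a ball $B(x,r)$ one can find $t\in[r,Kr]$ with $\|\phi(t\rL)a\|_2\le\frac12V(x,2t)^{-\beta}$.
\end{itemize}

\begin{Prop}\label{p1}
\textup{(ii)} implies \textup{(v)}.
\end{Prop}

\begin{proof}
Fix $B(x,r)$ and put $t_j=2^jr$. For $f\in L^2$ let
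\[
n_j(f)=V(x,t_j)^\beta\,\|\phi(t_j\rL)f\|_{L^2(B(x,2t_j))}.
\]
We claim that
\begin{equation}\label{hardy}
\sum_{j\ge0}n_j(f)^p\le C\|Sf\|_p^p .
\end{equation}
Each $n_j$ is a continuous seminorm on $L^2$. By Theorem \ref{known1} it suffices to bound the left side uniformly when $f=L^Mb$ is an $L$-atom, for a ball $B(y,s)$ say. By finite propagation, $n_j(f)=0$ unless $d(x,y)\le s+3t_j$, so we consider only such $j$.

If $t_j\le s$, then $V(x,s)\le V(y,5s)$, and \eqref{RD} gives
\[
n_j(f)\le C\big(V(x,t_j)/V(x,s)\big)^\beta\le C(t_j/s)^{\kappa\beta}.
\]
If $t_j>s$, then $V(x,t_j)\le V(y,5t_j)\le C(t_j/s)^qV(y,s)$ and $\|\phi(t_j\rL)L^Mb\|_2\le Ct_j^{-2M}\|b\|_2$. Hence
\[
n_j(f)\le C(s/t_j)^{2M-q\beta}\le Cs/t_j .
\]
Summing two geometric series we obtain \eqref{hardy}.

Now let $a$ be an atom for $B(x,r)$. Then $\phi(t_j\rL)a$ is supported in $B(x,2t_j)$, so $n_j(a)$ involves its full $L^2$ norm. By (ii) and \eqref{hardy}, for every $J\ge1$ there is $j<J$ with $n_j(a)^p\le C/J$. Taking $J$ large, we get (v) with $K=2^J$.
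\end{proof}

\begin{Prop}\label{p2}
\textup{(v)} implies \textup{(iv)}.
\end{Prop}

\begin{proof}
Let $a_0=a$ be an atom for $B(x,r)$ and let $r_0=r$. Given an atom $a_k$ for $B(x,r_k)$, choose $t_k\in[r_k,Kr_k]$ according to (v) and set
\[
r_{k+1}=2t_k,\qquad a_{k+1}=2\phi(t_k\rL)a_k .
\]
Then $a_{k+1}$ is an atom for $B(x,r_{k+1})$: its support is controlled by finite propagation, its size by (v), and its cancellation by \eqref{cancel}. We have $2r_k\le r_{k+1}\le2Kr_k$ and, for every $n$,
\[
a=\sum_{k<n}2^{-k}\big(I-\phi(t_k\rL)\big)a_k+2^{-n}a_n .
\]

Given $t\ge r$, take $n$ with $r_n\le t<r_{n+1}$. Then $V(x,t)^\beta\|T_{t^2}a_n\|_2\le C$, where constants may now depend on $K$. By the spectral theorem, $T_{t^2}(I-\phi(t_k\rL))$ has norm at most $C(t_k/t)^{2M}$ on $L^2$. So for $k<n$,
\[
V(x,t)^\beta\big\|T_{t^2}\big(I-\phi(t_k\rL)\big)a_k\big\|_2\le C(r_k/t)^{2M-q\beta}\le C2^{k-n}.
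\]
Therefore $V(x,t)^\beta\|T_{t^2}a\|_2\le C(n+1)2^{-n}$. Since $t/r\le(2K)^{n+1}$, this is (iv) with $\e=(2\log_2(2K))^{-1}$.
\end{proof}

\begin{Prop}\label{p3}
\textup{(iv)} implies \textup{(ii)}.
\end{Prop}

\begin{proof}
We may assume $\e\le1$. By \eqref{triv}, the bound in (iv) holds for all $s>0$. Let $a$ be an atom for $B(x,r)$ and let $t_j=2^jr$. For $0\le k\le M$ consider the Schwartz functions
\[
\theta_k(\la)=\la^{-2k}\big(\phi(\la)-\phi(2\la)\big)=4^k\psi_k(2\la)-\psi_k(\la).
\]
As $\ker L=\{0\}$, we have in $L^2$
\[
a=\psi_0(r\rL)a+\sum_{j\ge0}\theta_0(t_j\rL)a .
\]
The first term equals $L^M\big(r^{2M}\psi_M(r\rL)a\big)$ and is a bounded multiple of an $L$-atom for $B(x,2r)$. The $j$th term of the series is $L^Mb_j$, where $b_j=t_j^{2M}\theta_M(t_j\rL)a$ is supported in $B(x,3t_j)$. By \eqref{transfer},
\[
\|(t_j^2L)^kb_j\|_2=t_j^{2M}\|\theta_{M-k}(t_j\rL)a\|_2\le C2^{-j\e}t_j^{2M}V(x,t_j)^{-\beta}.
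\]
So $L^Mb_j$ is $C2^{-j\e}$ times an $L$-atom. Now (ii) follows from Theorem \ref{known1} and \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are trivial. Under (iii), $\delta$ is bounded by \eqref{triv}, so the right side of \eqref{transfer} tends to $0$ as $t/r\to\infty$. Taking $F=\phi$ we get (v). Together with the three propositions, this shows that (ii)--(v) are equivalent. If (ii) holds, then $\|Sf\|_p\le C\|f\|_{p,\HH}$ by \eqref{sub}. The reverse inequality follows from Theorem \ref{known1}, because $L$-atoms are $(p,\HH)$-atoms.

Finally, replacing $p$ by $p'$ multiplies the quantity under the supremum defining $\delta(s)$ by $(V(x,sr)/V(x,r))^{1/p'-1/p}$. Thus (iv) for $p$ implies (iv) for every $p'\in(0,1]$ with $1/p'-1/p<\e/q$.
\end{proof}

\section{The maximal function}\label{s4}

In this section we assume \eqref{UG}. It is standard that the kernel can be chosen smooth in $t$, and that $t\partial_tT_t(x,y)$ also satisfies \eqref{UG}, see \cite{Ou} and \cite[Section 7]{HLMMY}. Since $\mu(X)=\infty$, \eqref{UG} implies $\ker L=\{0\}$. Song and Yan \cite{SY} proved that, for $f\in L^2$, the norm $\|\MM f\|_1$ is equivalent to the atomic norm defined by $L$-atoms. With Theorem \ref{known1} this reads as follows.

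\begin{Thm}\label{known2}
If \eqref{UG} holds and $\mu(\{x\})=0$ for all $x$, then $\|\MM f\|_1\simeq\|Sf\|_1$ for $f\in L^2$.
\end{Thm}

The space $H^1(L)$ is not defined as a completion, so we need a density argument.

\begin{Prop}\label{max}
Assume \eqref{UG} and \eqref{RD}. If $\HH$ describes $H^1_L$, then $H^1(L)=H^1_{at}(\HH)$.
\end{Prop}

\begin{proof}
By \eqref{RD} points have measure zero, so Theorem \ref{known2} applies and $\|\MM a\|_1\le C$ for atoms. The bound $|T_tf(x)|\le C\|f\|_1/V(x,\sqrt t)$ gives $\MM f\le\sum|\la_j|\MM a_j$ for atomic series converging in $L^1$. Hence $\|\MM f\|_1\le C\|f\|_{H^1_{at}(\HH)}$.

Conversely, for $f\in L^2$ we have $\|f\|_{H^1_{at}(\HH)}\le\|f\|_{1,\HH}\le C\|\MM f\|_1$. As $H^1_{at}(\HH)$ is complete and both spaces embed in $L^1$, it remains to show that $L^2\cap H^1(L)$ is dense in $H^1(L)$.

Let $f\in H^1(L)$. For a.e.\ $x$, the function $t\mapsto T_tf(x)$ is continuous on $(0,\infty)$, tends to $0$ at infinity, and tends to $f(x)$ at zero. The last fact follows from the weak type $(1,1)$ of $\MM$ and the density in $L^1$ of the functions $T_sg$, where $s>0$ and $g\in L^2$ has bounded support. Put $A_s=T_s-T_{1/s}$, $0<s<1$. Then, as $s\to0$,
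\[
\MM(f-A_sf)\le\sup_{t>0}|T_tf-T_{t+s}f|+\sup_{t>1/s}|T_tf|\to0\quad\text{a.e.},
\]
and the left side is at most $3\MM f$. So $A_sf\to f$ in $H^1(L)$. Next,
\[
\sup_{t>0}|T_{t+s}(x,y)-T_{t+1/s}(x,y)|\le\frac1s\sup_{u\ge s}|\partial_uT_u(x,y)|\le\frac{C}{s\,(s+d(x,y)^2)\,V(y,\sqrt s+d(x,y))}.
\]
The integral of the right side in $x$ is at most $Cs^{-2}$. Thus $A_s$ is bounded from $L^1$ to $H^1(L)$. Approximating $f$ in $L^1$ by functions $g\in L^1\cap L^2$, we approximate $A_sf$ in $H^1(L)$ by $A_sg\in L^2$.
\end{proof}

\section{Dominated semigroups. Proof of Theorem \ref{main2}}\label{s5}

By \cite[Proposition 3]{DP}, which uses only \eqref{D}, \eqref{UG} and \eqref{LG}, there is $\w\simeq1$ with $U_t\w=\w$. Write $\|g\|_*=\int|g|\w\,d\mu$. Then $\|U_tg\|_*=\|g\|_*$ for $g\ge0$, and so $T_t$ is a contraction for this norm.

Let $B=B(x,t)$ and let $h_B$ be the mean of $h$ over $B$. From $h=T_{t^2}h$, \eqref{UG}, and the doubling of $\mu$ and $h\,d\mu$, we get for some $N$
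\begin{equation}\label{hgrow}
h(y)\le Ch_{B(y,t)}\le C(1+d(x,y)/t)^Nh_B\quad\text{for a.e. } y .
\end{equation}
By Lemmas \ref{harm} and \ref{rd}, Theorem \ref{main3} applies to $\HH=\mathbb Ch$.

\begin{Lem}\label{drop}
For each $\eta>0$ there is $\gamma_\eta>0$ with the following property. If $a$ is a real $(1,h)$-atom for $B(x,r)$, $t\ge r$, and $\|T_{t^2}a\|_*\ge\eta$, then
\[
\|T_{2t^2}a\|_*\le\|T_{t^2}a\|_*-\gamma_\eta .
\]
\end{Lem}

\begin{proof}
Write $T=T_{t^2}$, $U=U_{t^2}$, $B=B(x,t)$, and $f=Ta=f_+-f_-$. Then $\int fh\,d\mu=0$ and
\begin{equation}\label{bump}
|f(y)|\le CV(x,t)^{-1}\exp\big(-c\,d(x,y)^2/t^2\big).
\end{equation}
By \eqref{hgrow} and \eqref{bump}, uniformly in $a$ and $t$,
\begin{equation}\label{tail}
\int_{X\setminus B(x,At)}|f|\,(\w+h/h_B)\,d\mu\to0\quad\text{as } A\to\infty .
\end{equation}
By \eqref{LG} for $U$, every $g\ge0$ satisfies
\begin{equation}\label{spread}
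Ug\ge\frac{c(A)}{V(x,t)}\int_{B(x,At)}g\,d\mu\quad\text{on } B .
\end{equation}

Let $\gamma=\|f\|_*-\|Tf\|_*$ and $e=(U-T)|f|\ge0$. We have $U|f|=e+|Tf|+2\min(Tf_+,Tf_-)$. Integration against $\w$ yields
\[
\gamma=\|e\|_*+2\|\min(Tf_+,Tf_-)\|_* .
\]
Since $Tf_\pm\ge Uf_\pm-e$, it follows that
\begin{equation}\label{overlap}
\|e\|_*\le\gamma,\qquad\|\min(Uf_+,Uf_-)\|_*\le\gamma .
\end{equation}

Below, $c_1,c_2>0$ depend on $\eta$ but not on $a$ or $t$. Changing the sign of $a$, we may assume $\|f_+\|_*\ge\eta/2$. By \eqref{tail} and \eqref{spread}, $Uf_+\ge c_1/V(x,t)$ on $B$. Using the cancellation of $f$, the identity $Th=h$, \eqref{hgrow} and \eqref{overlap}, we obtain
\[
\int f_-h\,d\mu=\int f_+h\,d\mu=\int hTf_+\,d\mu\ge\int_B(Uf_+-e)h\,d\mu\ge(c_1-C\gamma)h_B .
\]
If $C\gamma\ge c_1/2$, we are done. Otherwise \eqref{tail} gives $A=A(\eta)$ with $\int_{B(x,At)}f_-h\,d\mu\ge c_1h_B/4$. By \eqref{hgrow} and \eqref{spread}, $Uf_-\ge c_2/V(x,t)$ on $B$. Now \eqref{overlap} shows that $\gamma\ge c\min(c_1,c_2)$.
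\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $a$ be a real $(1,h)$-atom for $B(x,r)$. The function $t\mapsto\|T_{t^2}a\|_*$ is non-increasing and bounded by a constant $C$. By Lemma \ref{drop}, it is smaller than $\eta$ for $t\ge2^{k/2}r$ as soon as $k>C/\gamma_\eta$. For such $t$, \eqref{bump} gives
\[
V(x,t)\|T_{t^2}a\|_2^2\le V(x,t)\|T_{t^2}a\|_\infty\|T_{t^2}a\|_1\le C\eta .
\]
The real and imaginary parts of an atom are atoms, so condition (iii) holds for $p=1$. It remains to apply Theorem \ref{main3} and Proposition \ref{max}.
\end{proof}

\section{Recovering the Gaussian bounds. Proof of Theorem \ref{main1}}\label{s6}

In this section $p=1$. Positivity is needed only for the last assertion of the next proposition.

\begin{Prop}\label{conv}
Assume \eqref{D} and \eqref{DG}, and let $C^{-1}\le\w\le C$. Suppose that
\begin{equation}\label{hyp}
\|Sa\|_1\le C\ \text{ for all $(1,\w)$-atoms } a,\qquad \|f\|_{H^1_{at}(\w)}\le C\|Sf\|_1\ \text{ for all } f\in L^2 .
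\end{equation}
Then $\w$ describes $H^p_L$ for all $p\le1$ close to $1$, the bound \eqref{UG} holds, and $T_t\w=\w$. If $T_t$ preserves positivity, then \eqref{LG} holds too.
\end{Prop}

\begin{proof}
\textbf{Step 1: decay of atoms.} If $Lf=0$, then $Sf=0$, so $f=0$ by \eqref{hyp}. If $b\in\mathrm{Dom}(L^M)$ has bounded support, then $L^Mb$ is a multiple of an $L$-atom. By Theorem \ref{known1} and \eqref{hyp} it belongs to $H^1_{at}(\w)$, whence $\langle L^Mb,\w\rangle=0$. Thus $\w$ is polyharmonic of order $M$, and Lemma \ref{rd} gives \eqref{RD}. Theorem \ref{main3} now yields the statement about $H^p_L$, as well as (iv).

\textbf{Step 2: the kernel.} Let $\|f\|_2\le1$ and $r\le t$. Taking the supremum over the $(1,\w)$-atoms $a$ for $B(x,r)$ and using (iv), we get
\[
V(x,r)^{-1/2}\inf_{z\in\mathbb C}\|T_{t^2}f-z\w\|_{L^2(B(x,r))}=\sup_a|\langle T_{t^2}a,f\rangle|\le C(r/t)^\e V(x,t)^{-1/2}.
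\]
So the mean oscillation of $u=\w^{-1}T_{t^2}f$ on $B(x,r)$ obeys the same bound. Comparing means over the balls $B(x,2^{-k}r)$, we see that the means $u_{B(x,r)}$ have a limit $u^*(x)$ as $r\to0$, for every $x$, and that
\[
|u^*(x)-u_{B(x,r)}|\le C(r/t)^\e V(x,t)^{-1/2}.
\]
By Lebesgue's theorem $u^*=u$ a.e. The choice $r=t$ gives $|u^*(x)|\le CV(x,t)^{-1/2}$. If $\rho=d(x,y)\le t/2$, then comparing $B(y,\rho)$ with $B(x,2\rho)$ gives $|u^*(x)-u^*(y)|\le C(\rho/t)^\e V(x,t)^{-1/2}$. For $t/2<\rho\le t$ this follows from the bound on $|u^*|$.

Since $u^*(x)$ is linear in $f$, we can write $u^*(x)=\langle f,k_{t,x}\rangle$, where
\[
\|k_{t,x}\|_2\le CV(x,t)^{-1/2},\qquad\|k_{t,x}-k_{t,y}\|_2\le C(d(x,y)/t)^\e V(x,t)^{-1/2}\quad\text{if } d(x,y)\le t .
\]
As $T_{2t^2}=T_{t^2}T_{t^2}^*$, the semigroup has the kernel $T_t(x,y)=\w(x)\w(y)K_t(x,y)$, where $K_{2t^2}(x,y)=\langle k_{t,y},k_{t,x}\rangle$. Each $K_t$ is continuous on $X\times X$, and
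\begin{align}
|K_{t^2}(x,y)|&\le C\big(V(x,t)V(y,t)\big)^{-1/2},\label{ondiag}\\
|K_{t^2}(x,y)-K_{t^2}(x,x)|&\le C(d(x,y)/t)^\e V(x,t)^{-1}\quad\text{if } d(x,y)\le t/2.\label{holder}
\end{align}

\textbf{Step 3: the upper bound.} Say that $x$ and $y$ are \emph{separated up to time $\tau$} if they have neighbourhoods such that $\langle\cos(s\rL)f,g\rangle=0$ for $|s|\le\tau$ and all $f,g\in L^2$ supported in these neighbourhoods, respectively. We claim that in this case
\begin{equation}\label{off}
|K_{t^2}(x,y)|\le C\big(V(x,t)V(y,t)\big)^{-1/2}\exp\big(-\tau^2/(32t^2)\big).
\end{equation}
By \eqref{ondiag} we may assume $A=\tau/t\ge1$. Fix an integer $N>q/4$ and let
\[
R=(I+t^2L)^{-N}=\frac1{(N-1)!}\int_0^\infty e^{-s}s^{N-1}T_{st^2}\,ds .
\]
Step 2 and \eqref{D} give $|Rf(z)|\le CV(z,t)^{-1/2}\|f\|_2$ for a.e.\ $z$. By duality, $\|Rf\|_2\le CV(x,t)^{-1/2}\|f\|_1$ for $f\in L^2$ supported in $B(x,t)$, and similarly at $y$.

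Take an even function $\zeta\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and put
\[
F(\la)=\frac1{2\sqrt\pi}\int_\RR\big(1-\zeta(s/A)\big)e^{-s^2/4}\cos(s\la)\,ds .
\]
Integration by parts gives $(1+\la^2)^{2N}|F(\la)|\le Ce^{-A^2/32}$. Without the factor $1-\zeta(s/A)$, the same formula would define $e^{-\la^2}$. Hence, for $f,g$ supported close enough to $x,y$,
\[
|\langle T_{t^2}f,g\rangle|=|\langle F(t\rL)f,g\rangle|\le Ce^{-A^2/32}\|Rf\|_2\|Rg\|_2 .
\]
Let $\w f$ and $\w g$ be the $L^1$-normalized indicators of balls shrinking to $x$ and $y$. Continuity of $K_{t^2}$ gives \eqref{off}.

By \eqref{FP}, distinct points are separated up to time $d(x,y)/(2\sigma)$. Since $V(x,t)\le C(1+d(x,y)/t)^qV(y,t)$, we obtain \eqref{UG}.

\textbf{Step 4: harmonicity.} Let $g\in L^2$ have bounded support. The function $g_\rho=\phi(\rho\rL)g$ has bounded support and lies in the domain of every power of $L$. Hence $w(s)=\langle\cos(s\rL)g_\rho,\w\rangle$ is smooth and even, and $w^{(2M)}=0$ by Step 1. Thus $w$ is an even polynomial. By \eqref{FP} and \eqref{D}, $\|\cos(s\rL)g_\rho\|_1$ grows at most polynomially in $s$. Therefore
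\[
\langle T_tg_\rho,\w\rangle=\frac1{2\sqrt\pi}\int_\RR e^{-s^2/4}w(s\sqrt t)\,ds ,
\]
which is a polynomial in $t$. It is bounded by \eqref{UG}, so it equals $w(0)=\langle g_\rho,\w\rangle$. As $\rho\to0$, we have $g_\rho\to g$ in $L^1$. Hence $\langle T_tg,\w\rangle=\langle g,\w\rangle$, that is, $T_t\w=\w$.

\textbf{Step 5: the lower bound near the diagonal.} Put $d\nu=\w^2d\mu$. By continuity and \eqref{UG}, the identities
\[
\int K_t(x,z)\,d\nu(z)=1,\qquad K_{t+s}(x,y)=\int K_t(x,z)K_s(z,y)\,d\nu(z)
\]
hold for all $x,y$. By \eqref{UG} there is $A$ such that $\int_{B(x,At)}|K_{t^2/2}(x,z)|\,d\nu(z)\ge1/2$. The Cauchy--Schwarz inequality then gives
\[
K_{t^2}(x,x)=\int|K_{t^2/2}(x,z)|^2d\nu(z)\ge cV(x,t)^{-1}.
\]
In view of \eqref{holder}, there is $\eta\in(0,1/2)$ such that
\begin{equation}\label{near}
\operatorname{Re}K_{t^2}(x,y)\ge cV(x,t)^{-1}\quad\text{if } d(x,y)\le\eta t .
\end{equation}

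\textbf{Step 6: chains.} We show that there is $C_*$ such that, for all $x,y$ and $n\ge1$, one can find points $x=z_0,z_1,\dots,z_n=y$ with
\begin{equation}\label{chain}
d(z_i,z_{i+1})\le C_*d(x,y)/n .
\end{equation}
Let $x\ne y$ and $\rho=A\,d(x,y)/n$, where $A$ is a large constant. Set $E_0=B(x,\rho)$ and $E_{k+1}=\{z:d(z,E_k)\le\rho\}$. By \eqref{FP} and \eqref{Cheb}, $\cos(s\rL)$ maps $L^2(E_0)$ into $L^2(E_n)$ for $|s|\le n\rho/\sigma$.

Suppose that $E_n$ does not meet $B(y,\rho)$. Then $x$ and $y$ are separated up to time $A\,d(x,y)/\sigma$. For $t=d(x,y)/\eta$, the bounds \eqref{near} and \eqref{off} give $c\le C\exp(-A^2\eta^2/(32\sigma^2))$, which is false if $A$ is large enough. So $E_n$ meets $B(y,\rho)$, and $x$ is joined to $y$ by $n+2$ steps of length at most $2\rho$. This proves \eqref{chain} for $n\ge3$, and the cases $n=1,2$ are trivial.

\textbf{Step 7: the lower bound.} If $T_t$ preserves positivity, then $K_t\ge0$ and the usual chaining argument applies. Given $x,y,t$, let $n\ge1$ be the least integer with $C_*d(x,y)/n\le\frac\eta3\sqrt{t/n}$. Then $n\le1+Cd(x,y)^2/t$. Take $z_i$ as in \eqref{chain} and put $B_i=B(z_i,\frac\eta3\sqrt{t/n})$. Write $K_t$ as an $n$-fold composition of $K_{t/n}$ and restrict the $i$th integration to $B_i$. By \eqref{near} and \eqref{D},
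\[
K_t(x,y)\ge\frac{c^n}{V(x,\sqrt{t/n})}\prod_{i=1}^{n-1}\frac{\nu(B_i)}{V(z_i,\sqrt{t/n})}\ge\frac{e^{-Cn}}{V(x,\sqrt t)} .
\]
This is \eqref{LG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Under (a), Theorem \ref{main2} with $U_t=T_t$ and $h=\w$ gives (b) and (c). Condition (b) implies \eqref{hyp}, because $\|f\|_{H^1_{at}(\w)}\le\|f\|_{1,\w}$.

Assume (c), and suppose that $\mu(\{x\})>0$ for some $x$. By \eqref{D}, $x$ is an isolated point. By the remark following \eqref{Cheb}, $\chi_{\{x\}}$ is then an eigenfunction of $L$, so it lies in $H^1(L)$. But it is not orthogonal to $\w$, which contradicts (c). Thus Theorem \ref{known2} applies, and \eqref{hyp} holds again.

In both cases Proposition \ref{conv} gives (a) and the last assertion of the theorem.
\end{proof}

\section{Examples}\label{s7}

\subsection{Laplace--Beltrami operators}
Let $X$ be a complete, connected, non-compact Riemannian manifold satisfying \eqref{D}, and let $L=-\Delta$. Then $\mu(X)=\infty$, \eqref{DG} holds, and $T_t1=1$. By the theorem of Grigor'yan and Saloff-Coste (see \cite{SC}), the bounds \eqref{UG} and \eqref{LG} together are equivalent to the Poincar\'e inequality
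\begin{equation}\label{PI}
\int_{B(x,r)}|f-f_{B(x,r)}|^2d\mu\le Cr^2\int_{B(x,2r)}|\nabla f|^2d\mu .
\end{equation}
Theorems \ref{main1} and \ref{main2} give the following.

\begin{Cor}
On such a manifold, the constants describe $H^1_L$, that is, $H^1_L$ is the Coifman--Weiss Hardy space, if and only if \eqref{PI} holds.
\end{Cor}

The sufficiency of \eqref{PI} is known, see \cite{AMR}. The necessity shows, in particular, that the equality of the two spaces is stable under bi-Lipschitz changes of the Riemannian metric.

\subsection{Doob transforms}\label{ex2}
The hypotheses of \cite[Theorem A]{PS} are as follows. The kernel is non-negative and satisfies \eqref{UG}. The function $h$ is positive a.e., $T_th=h$, and $\sup_Bh\le Ch_B$ for all balls. Finally, $T_t(x,y)/(h(x)h(y))$ has two-sided Gaussian bounds with respect to $d\nu=h^2d\mu$.

The last kernel is then H\"older continuous of some order $\alpha$, with Gaussian decay \cite{DP,PS}. For a $(1,h)$-atom $a$ for $B(x,r)$ and $t\ge r$ this gives
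\[
\|T_{t^2}a\|_2\le C(r/t)^\alpha\,\nu(B(x,t))^{-1/2}\sup_{B(x,t)}h\le C(r/t)^\alpha V(x,t)^{-1/2},
\]
which is (iv). So Lemmas \ref{harm} and \ref{rd}, Theorem \ref{main3} and Proposition \ref{max} recover that theorem for spaces of infinite measure, and extend it to $p<1$ close to $1$.

\subsection{Schr\"odinger operators}\label{ex3}
Let $L=-\Delta+W$ on $\RR^n$ with $W\ge0$ continuous, so that $0\le T_t(x,y)\le e^{t\Delta}(x,y)$. Let $h>0$ be a $C^2$ solution of $\Delta h=Wh$ such that $h\,dx$ is doubling. Being subharmonic, $h$ grows at most polynomially, and the It\^o and Feynman--Kac formulas give $T_th=h$. By Theorem \ref{main2},
\[
H^1(L)=H^1_{at}(h).
\]
This applies to every positive subharmonic polynomial $h$, with $W=\Delta h/h$.

Take, for example, $h=1+x_1^2$ and $W=2/(1+x_1^2)$. The function $g=h\int_0^{x_1}(1+s^2)^{-2}ds$ also satisfies $T_tg=g$. Thus $g/h$ is a bounded non-constant invariant function of the Doob transform. Two-sided Gaussian bounds exclude such functions \cite[Section 2.3]{PSY}, so the hypotheses of \cite{PSY} and \cite[Theorem A]{PS} fail for this $h$.

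\subsection{The upper bound in condition (c)}\label{ex4}
Let $Lf=-\big((1+x^2)^{-1/2}f'\big)'$ on $L^2(\RR,dx)$. The coefficient is at most $1$, so \eqref{DG} holds for the Euclidean distance. In the variable $s$ given by $ds=(1+x^2)^{1/4}dx$, the operator $L$ is the weighted Laplacian of a measure with density comparable to $(1+|s|)^{-1/3}$. This is a Muckenhoupt $A_2$ weight, so doubling and the Poincar\'e inequality hold. Hence \eqref{UG} and \eqref{LG} hold for the distance $|s-s'|$, see \cite{SC}.

The balls of both distances are the compact intervals, so Theorem \ref{main2} shows that $H^1(L)$ is the classical space $H^1(\RR)$. However, $T_t(0,0)\simeq t^{-1/3}$ for large $t$, and \eqref{UG} fails for the Euclidean distance. Unlike $S$, the operator $\MM$ does not detect the relation between time and distance.

\end{document}
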